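\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Small Separators versus Cheap Separators in Quantum Codes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Error-correcting codes}
\keywords{Quantum LDPC Codes, Bravyi--Poulin--Terhal Bound, Separators, Shifting}

\DeclareMathOperator{\out}{out}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{problem}{Problem}

\begin{document}
\maketitle

\begin{abstract}
A quantum code with $n$ qubits, dimension $k$ and distance $d$ whose checks are local in the square lattice satisfies the Bravyi--Poulin--Terhal (BPT) bound $kd^2=O(n)$. Baspin and Krishna replaced the lattice by any bounded-degree graph whose $m$-vertex subgraphs have separators of size $O(m^c)$. The best bound known in this setting is $kd^{(1-c^2)/c}=O(n)$, due to Baspin, Guruswami, Krishna and Li, whereas lattices suggest the larger exponent $2(1-c)/c$.

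In this paper, we close this gap for every $c\in[1/2,1)$. The smaller exponent is the right one: we construct LDPC codes that attain it up to a polylogarithmic factor. For instance, some codes with $O(\sqrt m)$ separators have $kd^2=\tilde\Omega(n^{5/4})$. The BPT exponent is recovered when separators can be chosen cheap for arbitrary vertex costs. As a consequence, $kd^2=O(n)$ holds for every stabilizer code that is local in a bounded-degree planar or minor-free graph.

Both results rely on a win/win argument by shifted slabs, in which the components left by a cut are allowed to be large, provided that they are simple in another respect.
\end{abstract}

\section{Introduction}

Quantum LDPC codes can have dimension $k$ and distance $d$ both linear in the number $n$ of qubits~\cite{PK,LZ}. This is no longer possible when the qubits can only interact with their neighbours in space. Bravyi, Poulin and Terhal~\cite{BPT} proved that a code whose checks are local in the $D$-dimensional lattice satisfies
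\begin{equation}\label{eq:BPT}
k\,d^{2/(D-1)}=O(n).
\end{equation}
This bound is optimal. For $D=2$ it is attained by the toric code, and for $D\geqslant3$ by recent constructions~\cite{WB,LWH}, which followed the nearly optimal codes of Portnoy~\cite{Portnoy}.

The proof of~\eqref{eq:BPT} cuts the lattice into boxes whose surface is smaller than $d$. Such a box holds no information, although its volume is much larger than $d$. Since the argument is about cutting, one may ask: \emph{does the BPT bound follow from the existence of small separators?}

Baspin and Krishna~\cite{BK} initiated this study. The \emph{connectivity graph} of a code has the qubits as vertices, two of them being adjacent when some check acts on both. Suppose that this graph has bounded degree and that each of its $m$-vertex subgraphs has a balanced separator of size $O(m^c)$. The $D$-dimensional lattice corresponds to $c=1-1/D$, so that~\eqref{eq:BPT} reads $kd^{2(1-c)/c}=O(n)$. Baspin and Krishna proved $d=O(n^c)$ and $kd^{2(1-c)}=O(n)$. Baspin, Guruswami, Krishna and Li~\cite{BGKL} improved the latter to
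\begin{equation}\label{eq:BGKL}
k\,d^{(1-c^2)/c}=O(n).
\end{equation}
For $c=1/2$, the two bounds are $kd=O(n)$ and $kd^{3/2}=O(n)$. The gap with $kd^2=O(n)$ was left open. To our knowledge, \eqref{eq:BGKL} is the best known bound even for codes that are local in a planar graph. Sharper bounds concern special codes, such as the surface and color codes treated by Delfosse~\cite{Delfosse}.

In this paper, we show that the answer is negative and that the exponent in~\eqref{eq:BGKL} is optimal. We also identify a stronger separation property that does imply the BPT bound, and that planar graphs have.

\paragraph*{Shifting and a win/win}
Our arguments share an ingredient with the separator theorem of Marin and Watrigant~\cite{MW} for intersection graphs of similarly sized fat objects. Using shifting~\cite{HM,Baker}, they delete the cheapest family of parallel slabs in each coordinate. The remaining components may be large, but they have small independence number, which is enough for their algorithms. They then show that the resulting exponent, although weaker than the usual square root, is the true one.

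We also use shifting, with two other notions of a simple component. In the upper bound, the components are \emph{correctable}. In the construction, they are \emph{nearly planar}. When a graph has no coordinates, we shift along the distances to a few connected sets. This gives the following statement, where $\|\omega\|$ is the Euclidean norm.

\begin{theorem}\label{thm:sep}
Let $\Gamma$ be a $K_h$-minor-free graph, with weights $\mu$ and costs $\omega$ from $V(\Gamma)$ to $\mathbb R_{\geqslant0}$. There is a set $S\subseteq V(\Gamma)$ such that:
\begin{itemize}
\item $\omega(S)\leqslant h^2\|\omega\|$, and
\item every component of $\Gamma-S$ has weight at most $\mu(V(\Gamma))/2$.
\end{itemize}
\end{theorem}

This is a version with costs of the theorem of Alon, Seymour and Thomas~\cite{AST}, and we adapt their proof. We do not claim the statement as new: see Djidjev~\cite{Djidjev} for planar graphs, and the conformal metrics of Biswal, Lee and Rao~\cite{BLR} for minor-free graphs. It motivates the following distinction. Call $S\subseteq Y$ \emph{$\mu$-balanced} if every component of $G[Y\setminus S]$ has weight at most $\mu(Y)/2$.

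\begin{definition}\label{def:sep}
Let $c\in[1/2,1)$ and $\kappa\geqslant1$ be constants, and let $G$ be a graph.
\begin{itemize}
\item $G$ has \emph{small separators} of exponent $c$ if, for every $Y\subseteq V(G)$ and all weights $\mu$ on $Y$, some $\mu$-balanced set $S$ satisfies $|S|\leqslant\kappa|Y|^c$.
\item $G$ has \emph{cheap separators} of exponent $c$ if, for every $Y\subseteq V(G)$ and all weights $\mu$ and costs $\omega$ on $Y$, some $\mu$-balanced set $S$ satisfies $\omega(S)\leqslant\kappa|Y|^{c-1/2}\|\omega\|$.
\end{itemize}
\end{definition}

With unit costs, the second property gives the first.

\paragraph*{Planar and minor-free architectures}
Our first result is that cheap separators suffice for the BPT exponent.

\begin{theorem}\label{thm:upper}
If the connectivity graph of a stabilizer code has bounded degree and cheap separators of exponent $c$, then $kd^{2(1-c)/c}=O(n)$.
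\end{theorem}

Say that $G$ is \emph{$\rho$-local over} $\Gamma$ if $\Gamma$ has maximum degree at most $\rho$ and there is a map $p:V(G)\to V(\Gamma)$, at most $\rho$-to-one, that sends adjacent vertices to vertices at distance at most $\rho$. One may view $\Gamma$ as the wiring of a device.

\begin{corollary}\label{cor:planar}
Fix $h$ and $\rho$. If the connectivity graph of a stabilizer code is $\rho$-local over a $K_h$-minor-free graph, then $kd^2=O(n)$.
\end{corollary}

Thus wires of arbitrary length that do not cross improve on the toric code by at most a constant factor.

\paragraph*{A matching construction}
Our main result is that small separators do not suffice.

\begin{theorem}\label{thm:lower}
For every $c\in[1/2,1)$, there is an infinite family of CSS codes whose connectivity graphs have bounded degree and small separators of exponent $c$, such that
\[
k=\tilde\Omega(n^{c^2}),\qquad d=\tilde\Omega(n^c),\qquad
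k\,d^{(1-c^2)/c}=\Omega\!\left(n/\log^{1+1/c}n\right).
\]
\end{theorem}

Here $\tilde\Omega$ hides polylogarithmic factors. These codes have $kd^{2(1-c)/c}=\tilde\Omega(n^{1+(1-c)^2})$, so they exceed the BPT bound by a polynomial factor. Disjoint copies show that the exponent in~\eqref{eq:BGKL} is also optimal when $d$ is much smaller than $n^c$.

The construction subdivides a good LDPC code, following Lin, Wills and Hsieh~\cite{LWH} and Li, Lin and Hsieh~\cite{LLH}. Their codes are glued from flat square patches. The new ingredient is a negatively curved patch, which can be crossed by one short path, but not by many disjoint short paths.

\section{Preliminaries}

\subparagraph*{Graph notations.}
For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$, and let $\out(U)$ be the number of edges with exactly one end in $U$. We identify components with their vertex sets. For a function $\omega$, we write $\omega(U)=\sum_{v\in U}\omega(v)$, and $\omega|_U$ for its restriction to $U$. Hidden constants depend only on $c$, $\kappa$, $h$, $\rho$ and the degree bounds.

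\subparagraph*{Code notations.}
Up to phase, a Pauli operator on a set $V$ of $n$ qubits is a vector in $(\mathbb F_2^2)^V$. Two operators commute when they are orthogonal for the symplectic form. A \emph{stabilizer code} is given by pairwise commuting operators, its \emph{checks}, which span a space $\cS$. The elements of $\cS^\perp$ are the \emph{logical operators}. The dimension $k$ is half of $\dim(\cS^\perp/\cS)$, and we assume $k\geqslant1$. The distance $d$ is the least size of the support of an element of $\cS^\perp\setminus\cS$.

A \emph{CSS code} is given by two families $\cX,\cZ$ of subsets of the qubits such that $|x\cap z|$ is even for all $x\in\cX$ and $z\in\cZ$. We identify sets with vectors over $\mathbb F_2$. A \emph{cycle} is a set that meets every $x\in\cX$ evenly, and it is \emph{trivial} if it lies in the span of $\cZ$. \emph{Cocycles} are defined by exchanging $\cX$ and $\cZ$. Then $k$ is the dimension of the space of cycles modulo trivial cycles, and $d$ is the least size of a nontrivial cycle or cocycle.

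\subparagraph*{Correctable sets.}
A set $U\subseteq V$ is \emph{correctable} if every logical operator supported in $U$ belongs to $\cS$. Sets of size less than $d$ are correctable, and so are subsets of correctable sets. The \emph{Cleaning Lemma} of Bravyi and Terhal~\cite{BT} states that if $U$ is correctable, then every logical operator agrees on $U$ with some element of $\cS$. The following consequences are known~\cite{BPT,BK}. We recall their short proofs.

\begin{lemma}\label{lem:corr}
Let $G$ be the connectivity graph of a stabilizer code.
\begin{enumerate}[(i)]
\item If every component of $G[U]$ is correctable, then so is $U$.
\item If $U$ and $R$ are correctable and $N(U)\subseteq R$, then $U\cup R$ is correctable.
\item If $V\setminus S_1$ and $V\setminus S_2$ are correctable, then $k\leqslant|S_1\cap S_2|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each check meets at most one component. Hence the restriction to a component of a logical operator supported in $U$ is again logical, and lies in $\cS$.

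(ii) Let $P$ be logical and supported in $U\cup R$. It agrees on $U$ with a sum $s$ of checks, and we may drop from this sum the checks that miss $U$. Then $P+s$ is supported in $R$, so $P\in\cS$.

(iii) By cleaning, the logical operators supported in $S_1$ represent every class of $\cS^\perp/\cS$. Those that vanish on $S_1\cap S_2$ are supported in $V\setminus S_2$, and lie in $\cS$. Thus $2k\leqslant2|S_1\cap S_2|$.
\end{proof}

\section{Separator theorem and cheap separators}

\subsection{The separator theorem}

We prove Theorem~\ref{thm:sep}. The first step is the win/win: either a few sets can be joined at small cost, or one shifted slab per set separates them at small cost.

\begin{claim}\label{cl:shift}
Let $H$ be a graph with costs $\omega$, let $A_1,\dots,A_j\subseteq V(H)$ with $j\geqslant1$, and let $\Lambda>0$. One of the following holds.
\begin{enumerate}[(a)]
\item Some connected set of cost at most $j\Lambda$ meets every $A_i$.
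\item There is a set $Z$ of cost at most $j\|\omega\|^2/\Lambda$ such that no component of $H-Z$ meets every $A_i$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Let $\lambda_i(v)$ be the least cost of a path from $A_i$ to $v$, ends included, or $\infty$ if there is no such path. If some $v$ has $\lambda_i(v)\leqslant\Lambda$ for all $i$, the union of $j$ cheapest paths to $v$ gives~(a).

Otherwise, choose $\tau$ uniformly in $[0,\Lambda)$, and let $Z$ be the union of the slabs
\[
Z_i=\{v\mid\lambda_i(v)-\omega(v)\leqslant\tau<\lambda_i(v)\}.
\]
A vertex $v$ lies in $Z_i$ with probability at most $\omega(v)/\Lambda$. So we can fix $\tau$ such that $\omega(Z)\leqslant j\|\omega\|^2/\Lambda$. A vertex of $A_i\setminus Z_i$ has $\lambda_i\leqslant\tau$, and this inequality passes from a vertex to its neighbours outside $Z_i$. In a component of $H-Z$ meeting every $A_i$, all the $\lambda_i$ would thus be less than $\Lambda$. We have excluded this, so (b) holds.
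\end{claimproof}

Let $\Lambda=\|\omega\|$. We may assume $\Lambda>0$, since otherwise $S=V(\Gamma)$ works. Call a set \emph{heavy} if it has more than half of the total weight. Suppose that the theorem fails. Then every set of cost at most $h^2\Lambda$ leaves a heavy component, which is unique.

A \emph{configuration} consists of pairwise disjoint and pairwise adjacent connected sets $B_1,\dots,B_j$, and subsets $X_i\subseteq B_i$ of cost at most $h\Lambda$. We require the heavy component $H$ of $\Gamma-X$, where $X=\bigcup_iX_i$, to avoid every $B_i$. Note that $j\leqslant h-1$, and that $j=0$ gives a configuration. Choose one that minimizes $|H|$, and then $j$.

Let $A_i$ be the set of vertices of $H$ with a neighbour in $B_i$. It is nonempty, since otherwise $B_i$ could be dropped.

Suppose that some nonempty connected set $B\subseteq H$ of cost at most $h\Lambda$ meets every $A_i$. If $j=0$, any vertex of $H$ is such a set. Setting $B_{j+1}=X_{j+1}=B$ gives a configuration with a smaller heavy component, a contradiction.

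Hence Claim~\ref{cl:shift}, applied to $\Gamma[H]$, gives a set $Z\subseteq H$ of cost at most $h\Lambda$. As $\omega(X\cup Z)\leqslant h^2\Lambda$, the graph $\Gamma-(X\cup Z)$ has a heavy component $H'\subseteq H$. It misses some $A_i$. Define:
\begin{itemize}
\item $B_i'$, the component of $\Gamma-H'-\bigcup_{l\neq i}B_l$ that contains $B_i$;
\item $X_i'=Z\cap B_i'$;
\item $H''$, the component of $\Gamma[H\setminus B_i']$ that contains $H'$.
\end{itemize}

\begin{claim}
$N(H'')\subseteq X_i'\cup\bigcup_{l\neq i}X_l$.
\end{claim}

\begin{claimproof}
Let $u\notin H''$ be adjacent to $v\in H''$. Then $u\in X$ or $u\in H\cap B_i'$. If $u$ is in no $X_l$ with $l\neq i$, it follows that $u\in B_i'$. Since $v$ is neither in $B_i'$ nor in any $B_l$, the definition of $B_i'$ forces $v\in H'$. As $H'$ misses $A_i$, we have $u\notin B_i$. So $u\in H\cap N(H')\subseteq Z$, and $u\in X_i'$.
\end{claimproof}

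Replacing $(B_i,X_i)$ by $(B_i',X_i')$ therefore gives a configuration with heavy component $H''$. Since $\emptyset\neq A_i\subseteq B_i'$, we have $|H''|<|H|$. This contradiction proves Theorem~\ref{thm:sep}.

\subsection{Graphs that are local over a minor-free graph}

Connectivity graphs are usually not minor-free, even in the plane. However, cheap separators are inherited.

\begin{lemma}\label{lem:local}
If $G$ is $\rho$-local over a $K_h$-minor-free graph $\Gamma$, then $G$ has bounded degree and cheap separators of exponent $1/2$.
\end{lemma}

\begin{proof}
The degree bound is immediate. Let $Y,\mu,\omega$ be given. For $u\in V(\Gamma)$, set $\tilde\mu(u)=\mu(Y\cap p^{-1}(u))$, and let $\tilde\omega(u)$ be the total cost of the vertices $v\in Y$ such that $p(v)$ is within distance $\rho$ of $u$. Each of these sums has $O(1)$ terms, and each $v$ occurs in $O(1)$ sums. Hence $\|\tilde\omega\|=O(\|\omega\|)$.

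Let $\tilde S$ be given by Theorem~\ref{thm:sep}, and let $S$ be the set of $v\in Y$ with $p(v)$ within distance $\rho$ of $\tilde S$. Then $\omega(S)\leqslant\tilde\omega(\tilde S)=O(\|\omega\|)$. If $v,v'\in Y\setminus S$ are adjacent, a shortest path from $p(v)$ to $p(v')$ avoids $\tilde S$. So each component of $G[Y\setminus S]$ is mapped into a component of $\Gamma-\tilde S$, and $S$ is $\mu$-balanced.
\end{proof}

\section{Application to stabilizer codes}

In this section, $G$ is the connectivity graph of a stabilizer code. It has maximum degree at most $\Delta\geqslant1$ and cheap separators of exponent $c$.

By Lemma~\ref{lem:corr}(iii), we need two sets with correctable complements and a small intersection. We first show that one such set can be found for any costs, and then deduce the pair by convexity.

\subsection{One cheap modulator}

The next proof is a two-phase division in the style of Frederickson~\cite{Fred}. Its version with unit costs underlies~\cite{BGKL}.

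\begin{lemma}\label{lem:mod}
For all costs $\omega$ on $V$, there is a set $S$ such that $V\setminus S$ is correctable and
\[
\omega(S)=O\!\left(\sqrt n\;d^{-(1-c)/c}\,\|\omega\|\right).
\]
\end{lemma}

\begin{proof}
Let $b=d/2$, and define $r$ by $2\kappa\Delta r^c=b/8$. Thus $r=\Theta(d^{1/c})$, and we aim for the cost $O(\sqrt n\,r^{c-1}\|\omega\|)$. If $r<1$, take $S=V$. Assume from now on that $r\geqslant1$. For $U\subseteq V$ and $v\in U$, let $\mu_U(v)$ be the number of neighbours of $v$ outside $U$.

\begin{claim}\label{cl:box}
If $|U|\leqslant r$ and $\out(U)\leqslant b$, then $U$ is correctable.
\end{claim}

\begin{claimproof}
We use induction on $|U|$, the empty set being correctable. Take a $\mu_U$-balanced set of size at most $\kappa r^c$, and add a vertex of $U$ if it is empty. The resulting set $Z$ satisfies $\Delta|Z|\leqslant b/8$. Every component $U'$ of $G[U\setminus Z]$ has $\out(U')\leqslant b/2+b/8$, so it is correctable by induction. By Lemma~\ref{lem:corr}(i), so is $U\setminus Z$. Its neighbourhood lies in $R=Z\cup N(U)$, and $|R|\leqslant9b/8<d$. We conclude by Lemma~\ref{lem:corr}(ii).
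\end{claimproof}

\begin{claim}\label{cl:both}
For every nonempty $U\subseteq V$ and all weights $\mu$ on $U$, some $\mu$-balanced set $Z$ satisfies both $|Z|\leqslant2\kappa|U|^c$ and $\omega(Z)\leqslant2\kappa|U|^{c-1/2}\|\omega|_U\|$.
\end{claim}

\begin{claimproof}
Apply Definition~\ref{def:sep} to the costs $\omega/\|\omega|_U\|+|U|^{-1/2}$, omitting the first term if $\omega|_U=0$. These costs have norm at most $2$ on $U$.
\end{claimproof}

Start with $S=\emptyset$. To \emph{split} a component $U$ of $G-S$ is to add to $S$ the set given by Claim~\ref{cl:both}. By the Cauchy--Schwarz inequality, splitting $N$ disjoint sets of size at most $m$ costs at most
\begin{equation}\label{eq:CS}
2\kappa\,m^{c-1/2}\sqrt N\,\|\omega\|.
\end{equation}

\emph{First phase.} While some component has more than $r$ vertices, split it with unit weights. For $j\geqslant0$, the split sets with size in $(2^jr,2^{j+1}r]$ are pairwise disjoint, so there are at most $n/(2^jr)$ of them. Summing~\eqref{eq:CS} over $j$ gives a geometric series, and the total cost is $O(\sqrt n\,r^{c-1}\|\omega\|)$. Summing the sizes in the same way gives $|S|=O(nr^{c-1})=O(bn/r)$.

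\emph{Second phase.} While some component $U$ has $\out(U)>b$, split it with the weights $\mu_U$. The added set $Z$ has $\Delta|Z|\leqslant b/8$. So the new components $U'$ satisfy
\[
\out(U')\leqslant\frac{\out(U)}2+\frac b8\leqslant\frac58\out(U)
\qquad\text{and}\qquad
\sum_{U'}\out(U')\leqslant\out(U)+\frac b8.
\]
Consider the sum of $\max\{\out(U)-b/2,0\}$ over all components $U$. At the start of this phase, it is at most $\Delta|S|=O(bn/r)$. Each split decreases it by at least $3b/8$. This is clear if no $U'$ has $\out(U')>b/2$. It follows from the first inequality if exactly one does, and from the second if several do. Hence there are $O(n/r)$ splits, and $|S|=O(bn/r)$ still holds at the end.

For $j\geqslant0$, the split sets with $(8/5)^jb<\out(U)\leqslant(8/5)^{j+1}b$ are pairwise disjoint. Every edge leaving one of them has an end in $S$, so there are $O((5/8)^jn/r)$ of them. Summing~\eqref{eq:CS} with $m=r$ gives again $O(\sqrt n\,r^{c-1}\|\omega\|)$.

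In the end, every component of $G-S$ satisfies the hypotheses of Claim~\ref{cl:box}. By Lemma~\ref{lem:corr}(i), $V\setminus S$ is correctable.
\end{proof}

\subsection{Two nearly disjoint modulators}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mathcal F$ be the family of sets whose complement is correctable. Let $\xi\in\mathbb R^V$ be the point of least norm in the convex hull of their indicator vectors. There is a distribution on $\mathcal F$ under which each qubit $v$ is chosen with probability $\xi(v)$. Draw $S_1$ and $S_2$ independently from it. By Lemma~\ref{lem:corr}(iii),
\[
k\leqslant\mathbb E\,|S_1\cap S_2|=\|\xi\|^2.
\]
By the minimality of $\|\xi\|$, every $S\in\mathcal F$ satisfies $\xi(S)\geqslant\|\xi\|^2$. Applying Lemma~\ref{lem:mod} with $\omega=\xi$, we get $\|\xi\|^2=O(\sqrt n\,d^{-(1-c)/c}\|\xi\|)$. Thus $k=O(n\,d^{-2(1-c)/c})$.
\end{proof}

Corollary~\ref{cor:planar} follows from Theorem~\ref{thm:upper} and Lemma~\ref{lem:local}.

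\begin{remark}
With unit costs, Lemma~\ref{lem:mod} only uses small separators, and gives $|S|=O(nd^{-(1-c)/c})$. One can then cut $G[S]$ into components of size less than $d$ by deleting an $O(d^{c-1})$ fraction of its vertices. With Lemma~\ref{lem:corr}, this yields~\eqref{eq:BGKL}, as in~\cite{BGKL}. The next section shows that this second cut cannot be improved by a polynomial factor in general.
\end{remark}

\section{A construction matching the weak bound}

\subsection{Overview}

This section proves Theorem~\ref{thm:lower}. Fix $c\in[1/2,1)$ and let $\eta=1/c-1\in(0,1]$. We use one external result.

\begin{theorem}[\cite{PK,LZ}]\label{thm:good}
There are constants $\delta>0$ and $\Delta_0$ and, for infinitely many $K$, a CSS code on $K$ qubits with dimension and distance at least $\delta K$, in which every check has at most $\Delta_0$ qubits and every qubit is in at most $\Delta_0$ checks.
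\end{theorem}

We call this code the \emph{outer code}, and we take $K$ large. Let $L=2^a$ be the least power of two such that $L\geqslant K^\eta(\log K)^{1/c}$. Then
\begin{equation}\label{eq:L}
K\log K\leqslant(KL)^c,\qquad (KL)^{1-c}\leqslant L,\qquad a=O(\log K).
\end{equation}

We turn the outer code into a complex of $\Theta(K)$ squares, and replace each square by a planar patch made of concentric rings. The patch has two features.
\begin{enumerate}
\item Its outer $L$ rings form a flat cylinder. This multiplies the distance by $\Omega(L)$.
\item Apart from a small central cap, its $i$th ring has length $\Theta(Li^\eta)$. A randomly shifted radial cut then meets any given set of $m\geqslant KL$ qubits in only $O(m^c)$ points on average.
\end{enumerate}

\subsection{The code}

\subparagraph*{Squares.}
Let $Q,\cX,\cZ$ be the qubits and checks of the outer code. If a qubit $q$ lies in no member of $\cX$, then $\{q\}$ is a cycle smaller than the distance, so it is trivial. Deleting $q$ from $Q$ and from all checks then changes neither the dimension nor the distance. The same holds with $\cZ$ in place of $\cX$. We may thus assume that every qubit lies in checks of both types, and that no check is empty.

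For each $x\in\cX$ and $z\in\cZ$, partition $x\cap z$ into pairs. Each pair, ordered arbitrarily, gives a \emph{square} $s=(x,q^+,z,q^-)$, whose four entries are its \emph{corners}. Every triple $(x,q,z)$ with $q\in x\cap z$ lies in exactly one square. There are $\Theta(K)$ squares, and each qubit or check is a corner of at most $\Delta_0^2$ of them.

The \emph{link} of a check is the multigraph on its qubits with one edge $q^+q^-$ for each square at this check. We may assume that all links are connected. Indeed, a component of the link of $x$ meets every $z$ evenly and has at most $\Delta_0<\delta K$ elements, so it lies in the span of $\cX$. Replacing $x$ by the components of its link preserves this span, the degree bounds and the other links. The same applies to each $z$.

\subparagraph*{The patch.}
Let $T=a+2L+1$, and define
\[
\ell_w=2^{w+2}\quad(0\leqslant w\leqslant a),\qquad
\ell_{a+i}=4L\cdot2^{\lfloor\eta\log_2\min\{i,L\}\rfloor}\quad(1\leqslant i\leqslant2L+1).
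\]
Then $\ell_{w+1}\in\{\ell_w,2\ell_w\}$ and $\ell_{a+i}=\Theta(Li^\eta)$.

Draw concentric cycles, the \emph{rings} $0,\dots,T$, where ring $w$ has $\ell_w$ vertices, at the angles $2\pi j/\ell_w$. Join each vertex of ring $w<T$ to the vertex of ring $w+1$ with the same angle, by an edge called a \emph{spoke}. The rings $a+L,\dots,T$ form the \emph{collar}. They have a common length $4t$, with $t\geqslant L$.

We name the elements along the outer ring $T$. For a sign $\sigma\in\{+,-\}$, let $v_j^\sigma$ be its vertex at angle $\sigma j\pi/(2t)$, where $0\leqslant j\leqslant2t$. Let $r_j^\sigma$ be the spoke ending at $v_j^\sigma$. For $j<2t$, let $b_j^\sigma$ be the edge $v_j^\sigma v_{j+1}^\sigma$, and let $f_j^\sigma$ be the bounded face containing it. Delete the spoke $r_{2t}$ at angle $\pi$, which merges $f_{2t-1}^+$ and $f_{2t-1}^-$ into one face $f_*$.

The resulting plane graph $P$ is the \emph{patch}. It is symmetric under the reflection that negates angles. It has maximum degree $4$, bounded faces of length at most $6$, and $\Theta(L^{2+\eta})$ vertices. Its \emph{cells} are its vertices, edges and bounded faces, except for the $v_j^\sigma$ and $b_j^\sigma$ with $j>t$.

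\subparagraph*{Gluing.}
Take a copy $P_s$ of the patch for each square $s=(x,q^+,z,q^-)$, and label some of its cells as follows.
\begin{center}
\begin{tabular}{l|l}
Cells & Label\\\hline
$v_0$ & $x$\\
$v_j^\sigma$ for $1\leqslant j\leqslant t$, and $b_j^\sigma$ for $0\leqslant j<t$ & $(x,q^\sigma)$\\
$b_t^\sigma$ & $q^\sigma$\\
$r_j^\sigma$ for $t<j<2t$, and $f_j^\sigma$ for $t\leqslant j<2t-1$ & $(q^\sigma,z)$\\
$f_*$ & $z$
\end{tabular}
\end{center}
Identify labelled cells that have the same label and the same name, ignoring the sign. We denote the resulting cells by $v_j(x,q)$, $b_t(q)$, $r_j(q,z)$, and so on. The unlabelled cells are \emph{private}. Two cells are \emph{incident} if they are incident in at least one copy.

The qubits of our code are the edges. Each vertex gives an $\cX$-type check and each face gives a $\cZ$-type check, consisting of the edges incident with it. All weights and degrees are bounded, and
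\begin{equation}\label{eq:n}
n=\Theta(KL^{2+\eta})=\Theta(KL^{1+1/c}).
\end{equation}

\begin{claim}
Every vertex $u$ and every face $f$ have an even number of common edges.
\end{claim}

\begin{claimproof}
The two ends of an edge $b_j(x,q)$ with $j<t$ are the same in all copies containing it. So are the two faces of an edge $r_j(q,z)$. The labelled edges of a private face are of the first kind, and the labelled edges at a private vertex are of the second kind. Hence, if $u$ or $f$ is private to $P_s$, their common edges are those in $P_s$, and there are $0$ or $2$ of them.

If both are labelled, they have a common edge only when $u=v_t(x,q)$ and $f=f_t(q,z)$ for the same $q$. The common edges are then $b_t(q)$ and one spoke $r_t$, which belongs to the unique square containing $(x,q,z)$.
\end{claimproof}

\subsection{Dimension and distance}

\begin{lemma}\label{lem:dist}
The code has dimension $k\geqslant\delta K$ and distance $d=\Omega(KL)$.
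\end{lemma}

\begin{proof}
For a set $\varphi$ of faces, let $\partial\varphi$ be the sum of their checks. Define $\partial^*\psi$ in the same way for a set $\psi$ of vertices. Let $\varepsilon=1/(2\Delta_0+2)$.

\subparagraph*{Cycles.}
Call the edges $b_j$ \emph{outer}, and all other edges \emph{inner}. For $q\in Q$, let $\iota(q)$ consist of $b_t(q)$ and all the edges $b_j(x,q)$ with $x\ni q$. Extend $\iota$ linearly. The checks at the vertices $v_j(x,q)$ and $v_0(x)$ show that the cycles made of outer edges are exactly the sets $\iota(y)$, where $y$ is a cycle of the outer code.

Let $\Phi_z$ be the set of faces of the copies at $z$. These sets partition the faces. Every inner edge lies in exactly two faces, both in the same $\Phi_z$, and each $\Phi_z$ is connected through inner edges. For each $z\ni q$, every edge of $\iota(q)$ lies in exactly one face of $\Phi_z$. Therefore $\partial\Phi_z=\iota(z)$, and $\partial\varphi$ consists of outer edges only if $\varphi$ is a union of sets $\Phi_z$. It follows that $\iota(y)$ is trivial if and only if $y$ is trivial. In particular, $k\geqslant\delta K$.

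\begin{claim}\label{cl:pot}
For every cycle $\gamma$, there are a set $\varphi$ of faces and a cycle $y$ of the outer code such that $\gamma+\partial\varphi=\iota(y)$.
\end{claim}

\begin{claimproof}
Fix a copy $P_s$ and consider the inner edges of $\gamma$ in it. The vertices off the outer ring are private, so they have even degree. By adding suitable edges of the outer ring of $P$, we obtain an even subgraph of a plane graph. It is the boundary of a set of bounded faces. Hence there is a function $\varphi_s$ from the faces to $\mathbb F_2$ that differs across an inner edge exactly when this edge is in $\gamma$. Adding a constant, we may assume $\varphi_s(f_*)=0$.

The value of $\varphi_s$ on $f_j(q,z)$ is determined by $\gamma$ on the edges $r_{2t-1}(q,z),\dots,r_{j+1}(q,z)$, so it does not depend on $s$. The functions $\varphi_s$ thus define a single set $\varphi$, and the cycle $\gamma+\partial\varphi$ has no inner edge.
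\end{claimproof}

Let $\gamma$ be a nontrivial cycle. Then $y$ is nontrivial, and it remains so if we add sets $\Phi_z$ to $\varphi$. Call a copy \emph{light} if it contains fewer than $\varepsilon L$ edges of $\gamma$, and call a check of the outer code light if all its copies are light.

\begin{claim}\label{cl:light}
We can choose $\varphi$ so that $q\notin y$ whenever all the checks $z\ni q$ are light.
\end{claim}

\begin{claimproof}
Let $P_s$ be light. The faces of its collar between the rings $a+L$ and $T-1$ form $L$ cyclic rows. One of these rows has no spoke in $\gamma$, so $\varphi$ takes a constant value $\tau_s$ on it. The collar also has $4t$ radial columns of faces. Each column meets this row and ends at a face $f_j^\sigma$. Fewer than $\varepsilon L$ columns are crossed by a ring edge of $\gamma$. Hence $\varphi(f_j^\sigma)=\tau_s$, with fewer than $\varepsilon L$ exceptions.

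Two copies containing $(q,z)$ share the $t-1>2\varepsilon L$ faces $f_j(q,z)$. If both are light, they have the same value $\tau_s$. Since the link of $z$ is connected, all the copies at a light check $z$ have the same value. Adding $\Phi_z$ to $\varphi$ if necessary, we make this value $0$.

Now suppose that all $z\ni q$ are light, and pick $x\ni q$. For each $0\leqslant j<t$, evaluating $\gamma+\partial\varphi=\iota(y)$ on the edge $b_j(x,q)$ gives
\[
y(q)=\gamma\big(b_j(x,q)\big)+\sum_{z\ni q}\varphi(f_{j,z}),
\]
where $f_{j,z}$ is the face containing this edge in the square of $(x,q,z)$. Fewer than $(\Delta_0+1)\varepsilon L=L/2$ indices $j$ have a nonzero term on the right. As $t\geqslant L$, we get $y(q)=0$.
\end{claimproof}

An edge lies in at most $\Delta_0^2$ copies, so at most $\Delta_0^2|\gamma|/(\varepsilon L)$ checks $z$ are not light. By Claim~\ref{cl:light},
\[
\delta K\leqslant|y|\leqslant\Delta_0^3|\gamma|/(\varepsilon L),
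\]
and thus $|\gamma|=\Omega(KL)$.

\subparagraph*{Cocycles.}
The argument is dual, and we spell it out. Call the edges $b_t(q)$ and $r_j(q,z)$ \emph{open}, and all other edges \emph{full}. Let $\iota^*(q)$ consist of $b_t(q)$ and all the edges $r_j(q,z)$ with $z\ni q$. The checks at the faces $f_j(q,z)$ and $f_*(z)$ show that the cocycles made of open edges are the sets $\iota^*(y)$, where $y$ is a cocycle of the outer code. Let $\Psi_x$ be the set of vertices of the copies at $x$. A full edge has two ends, both in the same $\Psi_x$. For each $x\ni q$, every edge of $\iota^*(q)$ has exactly one end in $\Psi_x$. So $\partial^*\Psi_x=\iota^*(x)$, and $\iota^*(y)$ is trivial whenever $y$ is.

Let $\beta$ be a nontrivial cocycle. In each copy, the full edges form a connected plane graph whose bounded faces are the private faces. Since $\beta$ is even on these faces, there is a function $\psi_s$ on the vertices that differs across a full edge exactly when this edge is in $\beta$. Normalize it by $\psi_s(v_0)=0$. Its value on $v_j(x,q)$ is determined by $\beta$ on the edges $b_0(x,q),\dots,b_{j-1}(x,q)$, so these functions define a single set $\psi$. Hence $\beta+\partial^*\psi=\iota^*(y)$ for a nontrivial cocycle $y$.

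Define light copies and checks with respect to $\beta$. In a light copy, one of the rings $a+L,\dots,T-1$ has no edge in $\beta$, so $\psi$ takes a constant value $\tau_s$ on it. It takes the same value along all but fewer than $\varepsilon L$ of the radial paths of the collar. Two light copies containing $(x,q)$ share the $t$ vertices $v_j(x,q)$, and thus have the same value $\tau_s$. Since links are connected, adding sets $\Psi_x$ to $\psi$ makes this value $0$ at every light check $x$.

Suppose that all $x\ni q$ are light, and pick $z\ni q$. For each $t<j<2t$, we have
\[
y(q)=\beta\big(r_j(q,z)\big)+\sum_{x\ni q}\psi(u_{j,x}),
\]
where $u_{j,x}$ is the inner end of this spoke in the square of $(x,q,z)$. Fewer than $L/2<t-1$ indices have a nonzero term, so $y(q)=0$. As before, $\delta K\leqslant\Delta_0^3|\beta|/(\varepsilon L)$.
\end{proof}

\subsection{Separators}

Let $G$ be the connectivity graph of the code. As in~\cite{MW}, we find by shifting a small set whose removal leaves large but simple components.

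\begin{lemma}\label{lem:shift}
Every set $Y$ of $m$ qubits has a subset $F$ of size $O(m^c)$ such that each component of $G[Y\setminus F]$ is contained in at most $\Delta_0^2$ copies of the patch.
\end{lemma}

\begin{proof}
Let $\bar P$ be the subgraph of $P$ induced by the vertices with angle in $[0,\pi]$. The reflection folds $P$ onto $\bar P$ without increasing distances. For each cell, choose one of its vertices in $P$ and let $p$ be its image in $\bar P$, making the same choice for mirror cells. Identified cells have the same name, so $p$ is well defined after gluing. Every cell has diameter at most $3$ in $P$. Hence adjacent qubits are mapped to vertices at distance at most $6$.

For a qubit $e$, let $w(e)$ and $\theta(e)\in[0,\pi]$ be the ring and the angle of $p(e)$. Choose $\vartheta$ uniformly in $[\pi/8,3\pi/8]$. Let $F_\vartheta$ be the set of qubits $e$ such that $\theta(e)$ is within $48\pi/\ell_{w(e)}$ of $\vartheta$ or of $\vartheta+\pi/2$. Then
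\begin{equation}\label{eq:prob}
\Pr[e\in F_\vartheta]=O(1/\ell_{w(e)}).
\end{equation}

\begin{claim}\label{cl:sector}
Each component of $G-F_\vartheta$ is contained in at most $\Delta_0^2$ copies.
\end{claim}

\begin{claimproof}
The rays at the angles $\pm\vartheta$ and $\pm(\vartheta+\pi/2)$ cut each copy $P_s$ into four open sectors. They contain the angles $0,\pi/2,\pi,-\pi/2$, and we assign them to the corners $x,q^+,z,q^-$ of $s$, in this order. A cell whose vertices lie in one sector is \emph{owned} by the corresponding corner. The table of labels shows that the owner of a labelled cell occurs in its label, and does not depend on the copy.

Let $e\notin F_\vartheta$, and let a check be incident with $e$ in some copy. All the vertices of these two cells are within three steps of the vertex chosen for $e$. Each of these steps changes the angle by at most $16\pi/\ell_{w(e)}$. So both cells lie in the same sector. It follows that adjacent qubits outside $F_\vartheta$ have the same owner, which is a corner of at most $\Delta_0^2$ squares.
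\end{claimproof}

\emph{Case $m>KL$.} Let $W=\lceil(m/(KL))^c\rceil$. There are $O(K\ell_w)$ qubits with $w(e)=w$. By~\eqref{eq:prob}, each value of $w$ thus contributes $O(K)$ to the expected size of $Y\cap F_\vartheta$. We use this bound for $w\leqslant a+W$. For larger $w$, we use $\ell_w=\Omega(LW^\eta)$. Since $m\leqslant KLW^{1+\eta}$, we obtain
\[
\mathbb E\,|Y\cap F_\vartheta|=O\!\left(K(a+W)+\frac m{LW^\eta}\right)=O(Ka+KW).
\]
By~\eqref{eq:L}, we have $Ka=O((KL)^c)=O(m^c)$ and $KW\leqslant2m^cK/(KL)^c=O(m^c)$. So $F=Y\cap F_\vartheta$ works for some $\vartheta$.

\emph{Case $m\leqslant KL$.} We now shift in both polar coordinates. Choose $i$ uniformly in $\{a+L+1,\dots,a+2L\}$. Let $F$ consist of the qubits $e\in Y$ such that $|w(e)-i|\leqslant3$, or such that $w(e)>i$ and $e\in F_\vartheta$. The rings of the collar have length at least $L$, so each qubit lies in $F$ with probability $O(1/L)$. By~\eqref{eq:L}, some choice gives $|F|=O(m/L)=O(m^c)$.

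In a component of $G[Y\setminus F]$, either all qubits have $w(e)>i+3$, or all have $w(e)<i-3$. In the first case, Claim~\ref{cl:sector} applies. In the second case, all the checks incident with these qubits are private, so the component lies in a single copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Y$ be a set of $m$ qubits with weights $\mu$, and let $F$ be given by Lemma~\ref{lem:shift}. If $F$ is not $\mu$-balanced, one component $Y'$ has more than half of the weight. It lies in at most $\Delta_0^2$ copies, so the map $p$ shows that $G[Y']$ is $\rho$-local over the planar graph $\bar P$, for a constant $\rho$. By Lemma~\ref{lem:local} with unit costs, $G[Y']$ has a $\mu$-balanced set of size $O(\sqrt m)=O(m^c)$. Together with $F$, it is $\mu$-balanced in $G[Y]$. Hence $G$ has small separators of exponent $c$.

Recall that $L=\Theta(K^\eta(\log K)^{1/c})$. By~\eqref{eq:n}, $n$ equals $K^{1/c^2}$ up to a polylogarithmic factor. So Lemma~\ref{lem:dist} gives $k=\tilde\Omega(n^{c^2})$ and $d=\tilde\Omega(n^c)$. Finally, since $1/c-c=\eta(1+c)$,
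\[
\frac{k\,d^{(1-c^2)/c}}n
=\Omega\!\left(\frac{K\,(KL)^{1/c-c}}{K\,L^{1+1/c}}\right)
=\Omega\!\left(\Big(\frac{K^\eta}L\Big)^{1+c}\right)
=\Omega\!\left(\frac1{\log^{1+1/c}n}\right).\qedhere
\]
\end{proof}

\section{Conclusion and further directions}

For $c\in[1/2,1)$, we determined the best exponent in the trade-off between dimension and distance that follows from separators of size $O(m^c)$. It is $(1-c^2)/c$, and not the lattice exponent $2(1-c)/c$. The lattice exponent does follow from cheap separators, and so the BPT bound extends to all bounded-degree minor-free architectures.

Two questions about the construction remain. First, the flat collar contains large grids, so we do not cover the range $c<1/2$, which corresponds to no lattice of dimension at least two.

\begin{problem}
Is the exponent in~\eqref{eq:BGKL} also optimal for $c<1/2$?
\end{problem}

Second, the central cap of the patch has logarithmic depth, and this is the source of the polylogarithmic loss in Theorem~\ref{thm:lower}.

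\begin{problem}
Can~\eqref{eq:BGKL} be attained up to a constant factor?
\end{problem}

We also mention some broader directions:
\begin{itemize}
\item Find the optimal dependence on $h$, or on the genus, in Corollary~\ref{cor:planar}.
\item Determine the exponents of cheap separators in other geometries, such as hyperbolic spaces.
\item Decide whether small and cheap separators also impose different restrictions on transversal gates.
\end{itemize}

\end{document}
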